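# A short proof of homological projective duality for Gr(2,6) and Gr(2,7)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov proved that $\mathrm{Gr}(2,6)$ and $\mathrm{Gr}(2,7)$ are homologically projectively dual to noncommutative resolutions of the corresponding Pfaffian varieties. We give a short proof of the full theorem, including the dual Lefschetz decomposition. Full faithfulness and essential surjectivity both follow from one elementary lemma on the universal hyperplane section. The only substantial computation is that the collection appearing in the statement is exceptional.

## 1. Introduction

**Previous results.** The theorem is due to Kuznetsov [K1, Theorems 1 and 4.1]. He constructs a kernel functor $\Phi$ and proves it fully faithful by computing the kernel of $\Phi^*\Phi$. That computation occupies Sections 6, 7 and 9 of [K1]. It needs twelve explicit resolutions, auxiliary t-structures on categories of bimodules, and separate cohomological estimates in the two dimensions. Essential surjectivity is then extracted from the proof of the main theorem of homological projective duality (HPD) in [K2].

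Rennemo and Segal [RS] proved HPD for Pfaffians of all odd-dimensional vector spaces, using the resolutions of Špenko and Van den Bergh. Their proof uses matrix factorizations on Artin stacks, windows, and a Cohen–Macaulay extension argument, and it gives partial results in even dimension. The papers [BC] and [ADS] treat the Calabi–Yau linear sections of $\mathrm{Gr}(2,7)$. Pirozhkov [Pi] gives a conjectural dual of $\mathrm{Gr}(2,2k)$ for all $k$.

**What is new.** We show that $\Phi^*\Phi$ need not be computed. Let $\pi\colon\mathcal X\to X$ be the universal hyperplane section. Lemma 1 gives a condition on an object $C$ under which $\pi_*$ preserves morphisms from $C$ to objects of the HPD category. For the images under $\Phi$ of Kuznetsov's three bundles, this condition is just the semiorthogonality of their twists. Full faithfulness thus reduces to a property of $\pi_*\Phi$, which is given by a three-term complex of vector bundles. The same lemma gives essential surjectivity, so the main theorem of HPD is not needed either.

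The three bundles and the kernel are those of [K1], and the kernel also appears in [BC]. We reprove everything we need about them. Lemma 1 is related to the description of the dual Lefschetz center in [K2, Pe]. The principle that a linear functor between Lefschetz categories can be tested on their centers appears in [KP1].

**What is assumed.** We use the constructions needed to state the theorem, which are recalled in §2. Otherwise we use only classical tools: Beilinson's resolution of the diagonal [O], and Bott's theorem, Pieri's rule, the decomposition of $S^s\Lambda^2$ and the Eagon–Northcott complex [W]. No result proved in [K1] is used.

## 2. The statement

The ground field $\Bbbk$ is algebraically closed of characteristic zero, as Bott's theorem also requires in [K1]. We write $D(-)$ for the bounded derived category of coherent sheaves. All functors are derived, projectivizations parametrize lines, and negative exterior and symmetric powers are zero.

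Let $n=\dim W\in\{6,7\}$, $V=\Lambda^2W$, $N=\dim V$ and $\mathbf P=\mathbb P(V^*)$. A twist $(t)$ always refers to the pullback of $\mathcal O_{\mathbf P}(t)$. The indices $j,l$ range over $\{0,1,2\}$. Define $m_j$ and $\ell_j=N-m_j$ by the following table.

| $n$ | $N$ | $(m_0,m_1,m_2)$ | $(\ell_0,\ell_1,\ell_2)$ |
|---|---|---|---|
| 6 | 15 | $(6,6,3)$ | $(9,9,12)$ |
| 7 | 21 | $(7,7,7)$ | $(14,14,14)$ |

**The Grassmannian.** Let $X=\mathrm{Gr}(2,W)\subset\mathbb P(V)$, with tautological subbundle $U$ and hyperplane class $H$. By [K3], the triple $(S^2U,U,\mathcal O)$ is exceptional and there is a Lefschetz decomposition
$$
D(X)=\langle \mathcal A_0,\mathcal A_1(H),\dots,\mathcal A_{n-1}((n-1)H)\rangle,
\qquad \mathcal A_i=\langle S^jU : i<m_j\rangle. \tag{1}
$$
In particular $\mathcal A_i=0$ for $i\ge n$.

Let $\alpha\colon\mathcal X\hookrightarrow X\times\mathbf P$ be the universal hyperplane section and $\pi\colon\mathcal X\to X$ the projection. The *HPD category* $\mathcal C$ is defined [K2] by
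$$
D(\mathcal X)=\langle \mathcal C,\ \mathcal A_1(H)\boxtimes D(\mathbf P),\dots,\mathcal A_{n-1}((n-1)H)\boxtimes D(\mathbf P)\rangle .
$$
Since the line bundles $\mathcal O(t)$ generate $D(\mathbf P)$, adjunction gives
$$
\mathcal C=\{C\in D(\mathcal X) : \pi_*(C(t))\in\mathcal A_0\text{ for all }t\in\mathbb Z\}. \tag{2}
$$

**The Pfaffian.** Let $Y\subset\mathbf P$ be the variety of skew forms of rank at most $4$. On $\mathbf G=\mathrm{Gr}(n-4,W)$, let $K$ be the tautological subbundle and $Q=W/K$ the quotient of rank $4$. Put
$$
\zeta\colon\widetilde Y=\mathbb P_{\mathbf G}(\Lambda^2Q^*)\to\mathbf G .
$$
The inclusion $\Lambda^2Q^*\subset V^*\otimes\mathcal O$ gives a resolution $g\colon\widetilde Y\to Y\subset\mathbf P$, and $\mathcal O(-1)\subset\Lambda^2Q^*$ is the tautological line bundle.

The noncommutative resolution of $Y$ is $\mathcal R=g_*\mathcal End(\mathcal O\oplus K)$. By its construction in [K4, Theorem 2 and §8], $\mathcal R$ is a sheaf of algebras of finite homological dimension, and the functor
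$$
\rho_*\colon D(\widetilde Y)\to D(Y,\mathcal R),\qquad G\mapsto g_*(G\otimes(\mathcal O\oplus K)),
$$
has a fully faithful left adjoint. As in [K1], we identify $D(Y,\mathcal R)$ with the image $\widetilde{\mathcal D}$ of this adjoint. Thus
$$
\widetilde{\mathcal D}={}^\perp(\ker\rho_*)\subset D(\widetilde Y), \tag{3}
$$
and $\widetilde{\mathcal D}$ is stable under the twists $(t)$.

Let $L=(\det Q)(-1)$. It is a subbundle of $\det Q\otimes\Lambda^2Q^*=\Lambda^2Q$. Put
$$
F_0=\Lambda^2Q/L,\qquad F_1=Q,\qquad F_2=\mathcal O,\qquad
\mathcal B_t=\langle F_j^* : t<\ell_j\rangle .
$$

**Theorem (Kuznetsov).** *There is a coherent sheaf $\mathcal E$ on $\mathcal X\times_{\mathbf P}\widetilde Y$ whose kernel functor $\Phi\colon D(\widetilde Y)\to D(\mathcal X)$ restricts to an equivalence*
$$
D(Y,\mathcal R)=\widetilde{\mathcal D}\xrightarrow{\ \sim\ }\mathcal C .
$$
*That is, $(Y,\mathcal R)$ is homologically projectively dual to $X$ with respect to (1). The corresponding dual Lefschetz decomposition is*
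$$
\widetilde{\mathcal D}=\langle\mathcal B_{2n-1}(1-2n),\dots,\mathcal B_1(-1),\mathcal B_0\rangle. \tag{4}
$$

Here "corresponding" means that $\mathcal B_0=\Phi^*\pi^*\mathcal A_0$, where $\Phi^*$ is the left adjoint of $\Phi$. The center $\mathcal B_0$ determines the other components; see [KP2, §2.1].

## 3. The key lemma

The following lemma uses nothing special about the Grassmannian.

**Lemma 1.** *Suppose that $C\in D(\mathcal X)$ satisfies*
$$
\pi_*(C(-t))\in\mathcal A_{N-1-t}\qquad\text{for }1\le t\le N-2. \tag{$*$}
$$
*Then $\pi_*\colon\operatorname{Hom}(C,C')\to\operatorname{Hom}(\pi_*C,\pi_*C')$ is bijective for every $C'\in\mathcal C$.*

*Proof.* The map $\pi$ is a $\mathbb P^{N-2}$-bundle. On $\mathcal X$, the bundle $\Omega=\ker(V\otimes\mathcal O\to\mathcal O(1))$ contains $\mathcal O(-H)$ as a subbundle, with quotient $\overline\Omega=\Omega^1_\pi(1)$. By Beilinson's resolution of the relative diagonal, the cone of the counit $\pi^*\pi_*C\to C$ lies in the triangulated category generated by the objects
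$$
(\pi^*Z_d)(-d),\qquad Z_d=\pi_*(C\otimes\Lambda^d\overline\Omega),\qquad 1\le d\le N-2 .
$$
We must show that this cone is left orthogonal to $\mathcal C$. By (2), it suffices to show that $Z_d\in{}^\perp\mathcal A_0$.

There are two exact Koszul complexes
$$
0\to\Lambda^d\overline\Omega\to(\Lambda^{d+1}\Omega)(H)\to(\Lambda^{d+2}\Omega)(2H)\to\cdots,
$$
$$
\cdots\to\Lambda^{e+2}V\otimes\mathcal O(-2)\to\Lambda^{e+1}V\otimes\mathcal O(-1)\to\Lambda^e\Omega\to0 .
$$
They show that $\Lambda^d\overline\Omega$ lies in the category generated by the line bundles $\mathcal O(iH)(-t)$ with $i,t\ge1$ and $d+i+t\le N$. For such $i,t$ we have $i\le N-1-t$, so
$$
\pi_*\big(C(iH)(-t)\big)\in\mathcal A_{N-1-t}(iH)\subset\mathcal A_i(iH)\subset{}^\perp\mathcal A_0 .
$$
Hence $Z_d\in{}^\perp\mathcal A_0$. ∎

We next make $(*)$ explicit. Put $P_j=\Lambda^j(W/U)$. We use the following standard consequences of Bott's theorem [Ka], where $0\le a,b\le 2$:
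$$
\operatorname{RHom}(P_a,P_b)=\Lambda^{b-a}W=\operatorname{RHom}_{\mathbf G}(\Lambda^aQ,\Lambda^bQ), \tag{5}
$$
$$
\operatorname{RHom}(P_a,S^bU)=\begin{cases}\Bbbk[-a]&\text{if }a=b,\\0&\text{if }a\ne b.\end{cases} \tag{6}
$$
The morphisms in (5) are given by the wedge product.

By (6), every $A\in\mathcal A_0$ is an iterated extension of the three objects $S^jU\otimes\operatorname{RHom}(P_j,A)[j]$. Moreover, $S^jU\in\mathcal A_{N-1-t}$ exactly when $t\ge\ell_j$. So for $C\in\mathcal C$, condition $(*)$ is equivalent to
$$
\operatorname{RHom}\big(P_j,\pi_*(C(-t))\big)=0\qquad\text{for all }j\text{ and }1\le t<\ell_j. \tag{$**$}
$$

## 4. The exceptional collection

This section reproves the vanishing in [K1, Proposition 5.4], for both values of $n$ at once.

**Lemma 2.**

(a) *$\operatorname{RHom}(F_j^*,F_l^*)=\operatorname{RHom}(F_l,F_j)=\Lambda^{l-j}W$, acting by the wedge product.*

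(b) *$\operatorname{RHom}(F_j^*,F_l^*(-t))=0$ for $1\le t<\max(\ell_j,\ell_l)$.*

*Proof.* (a) Since $\zeta_*\mathcal O=\mathcal O$ and $\zeta_*L=0$, formula (5) gives $\operatorname{RHom}(\Lambda^{2-l}Q,F_j)=\Lambda^{l-j}W$. It remains to show that $\operatorname{RHom}(L,F_j)=0$. We have $\zeta_*L^{-1}=\Lambda^2Q^*$, so $\operatorname{RHom}(L,\Lambda^bQ)=\Lambda^{b-2}W$. This vanishes for $b=0,1$, and for $b=2$ it is spanned by the inclusion of $L$. As $\operatorname{RHom}(L,L)=\Bbbk$, the claim follows.

(b) For $\mu=(\mu_1\ge\dots\ge\mu_4)$, write $\Sigma^\mu$ for the Schur functor $\Sigma^\mu Q^*$ on $\mathbf G$, and put $|\mu|=\sum\mu_i$. We say that $\mu$ *occurs* in a $GL(W)$-equivariant complex if $\Sigma^\mu$ is a composition factor of one of its cohomology sheaves. All composition factors below have this form.

By Pieri's rule, tensoring with $\Lambda^aQ^*$ adds $1$ to $a$ distinct entries of $\mu$, and tensoring with $\Lambda^aQ$ subtracts $1$ from $a$ distinct entries. Each nonincreasing result occurs once. Bott's theorem, applied to the weight $(0^{n-4},\mu)$, gives:
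$$
\Sigma^\mu\text{ is acyclic if }\ i\le\mu_i\le i+n-5\ \text{ for some }i. \tag{7}
$$
For $t\ge1$, relative Serre duality and the decomposition of $S^s\Lambda^2$ give $\zeta_*\mathcal O(-t)=M_t[-5]$, where
$$
M_t=S^{t-6}(\Lambda^2Q^*)\otimes(\det Q^*)^{3}=\bigoplus_{p\ge q\ge3,\ p+q=t}\Sigma^{(p,p,q,q)} .
$$
Put $\epsilon_0=\epsilon_1=1$ and $\epsilon_2=0$.

*Claim. If $t\ge1$ and $\nu$ occurs in $\zeta_*(F_j(-t))$, then $|\nu|=2t+j-2$. Moreover, either $\nu=(2,2,2,2)$, or $\nu_3\ge3$ and $\nu_3-\nu_4\le\epsilon_j$.*

For $j=2$ this is clear. For $j=1$, the weights of $M_t\otimes Q$ have the form $(p,p-1,q,q)$ or $(p,p,q,q-1)$. For $j=0$, the cohomology sheaves are the kernel and cokernel of
$$
M_{t+1}\otimes\det Q\to M_t\otimes\Lambda^2Q .
$$
If $t\le5$, only $(2,2,2,2)$ can occur. If $t\ge6$, the map is injective, since up to a twist it is dual to the multiplication $S^{t-6}(\Lambda^2Q)\otimes\Lambda^2Q\to S^{t-5}(\Lambda^2Q)$. The weights of its target have the form
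$$
(p-1,p-1,q,q),\qquad (p,p-1,q,q-1),\qquad (p,p,q-1,q-1).
$$
The only one with $\nu_3<3$ is a single copy of $(t-3,t-3,2,2)$. It also occurs in the source, so it does not occur in the cokernel. This proves the claim.

It suffices to show that $\Sigma^\mu$ is acyclic for every $\mu$ occurring in $\zeta_*(F_j\otimes F_l^*(-t))$, with $t$ in the stated range. In view of the sequence $0\to F_0^*\to\Lambda^2Q^*\to(\Lambda^4Q^*)(1)\to0$, such a $\mu$ occurs in
$$
\zeta_*(F_j(-t))\otimes\Lambda^{2-l}Q^*\qquad\text{or, if }l=0,\text{ in}\qquad \zeta_*(F_j(1-t))\otimes\Lambda^4Q^* .
$$
For $t=1$ the second object is $\Lambda^{2+j}Q^*$, which is acyclic by (7). In all other cases the claim applies. If $\mu$ comes from $\nu=(2,2,2,2)$, then $\mu_2\in\{2,3\}$ and (7) applies again. Otherwise
$$
|\mu|=2t+j-l,\qquad \mu_3\ge3,\qquad \mu_3-\mu_4\le\epsilon_j+\epsilon_l .
$$
Suppose that $\Sigma^\mu$ is not acyclic. By (7), $\mu_3\ge n-1$, and either $\mu_4\le3$ or $\mu_4\ge n$.

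*Case $\mu_4\le3$.* Then $n-4\le\mu_3-\mu_4\le\epsilon_j+\epsilon_l$. This forces $n=6$, $j,l\le1$ and $(\mu_3,\mu_4)=(5,3)$. Hence $t\le8$ and $18\le|\mu|=2t+j-l\le17$, a contradiction.

*Case $\mu_4\ge n$.* Then $4n\le|\mu|=2t+j-l$, while $t\le2n-1$. This forces $(j,l,t)=(2,0,2n-1)$ and $\mu=(n,n,n,n)$. Since $R^6\zeta_*=0$, the object $\zeta_*(F_0^*(1-2n))[5]$ is the kernel of a surjection
$$
M_{2n-1}\otimes\Lambda^2Q^*\to M_{2n-2}\otimes\Lambda^4Q^* .
$$
The weight $(n,n,n,n)$ occurs exactly once on each side. So it does not occur in the kernel, a contradiction. ∎

## 5. The kernel

The fiber product $I=\mathcal X\times_{\mathbf P}\widetilde Y$ is the divisor in $X\times\widetilde Y$ on which the tautological skew form vanishes on $U$. Let $\iota$ denote its embedding.

Consider the natural map $U\to Q$ on $X\times\widetilde Y$. Its degeneracy locus $T=\{U\cap K\ne0\}$ has the expected codimension $3$. So the Eagon–Northcott complex
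$$
0\to S^2U\to U\otimes Q\to\Lambda^2Q\to\mathcal J_T\otimes(\det Q)(H)\to0
$$
is exact, where $\mathcal J_T$ is the ideal of $T$. Its first two maps are Koszul differentials. Under the identification $\Lambda^2Q=\Lambda^2Q^*\otimes\det Q$, its last map is restriction of skew forms to $U$. That map therefore sends $L$ isomorphically onto $\mathcal J_I\otimes(\det Q)(H)$. Dividing by $L$ gives an exact sequence
$$
0\to S^2U\boxtimes F_2\to U\boxtimes F_1\to\mathcal O\boxtimes F_0\to\iota_*\mathcal E\to0, \tag{8}
$$
where $\mathcal E=(\mathcal J_T/\mathcal J_I)\otimes(\det Q)(H)$ is a sheaf on $I$.

Let $\Phi\colon D(\widetilde Y)\to D(\mathcal X)$ be the functor that pulls back to $I$, tensors with $\mathcal E$, and pushes forward to $\mathcal X$. It commutes with the twists $(t)$. The composite
$$
\Theta=\pi_*\Phi\colon D(\widetilde Y)\to D(X)
$$
has kernel $\iota_*\mathcal E$. By (8), $\Theta$ takes values in $\mathcal A_0$. Hence, by (2), $\Phi$ takes values in $\mathcal C$.

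**Lemma 3.** *Let $G\in D(\widetilde Y)$.*

(a) *$\operatorname{RHom}(P_j,\Theta G)\cong\operatorname{RHom}(F_j^*,G)$, naturally in $G$.*

(b) *$\Theta F_j^*\cong P_j$.*

(c) *$\Theta\colon\operatorname{Hom}(F_j^*,G)\to\operatorname{Hom}(\Theta F_j^*,\Theta G)$ is bijective.*

*Proof.* By (6) and (8), the pushforward of $P_j^*\otimes\iota_*\mathcal E$ to $\widetilde Y$ is $F_j$. The projection formula gives (a).

By (8) and Lemma 2(a), $\Theta F_j^*$ is the Koszul complex
$$
S^2U\otimes\Lambda^{j-2}W\to U\otimes\Lambda^{j-1}W\to\mathcal O\otimes\Lambda^jW, \tag{9}
$$
which resolves $\Lambda^j(W/U)$. This gives (b).

By Yoneda's lemma, the bijection $\operatorname{Hom}(F_j^*,G)\to\operatorname{Hom}(P_j,\Theta G)$ from (a) has the form $f\mapsto\Theta(f)\circ u$ for a nonzero map $u\colon P_j\to\Theta F_j^*\cong P_j$. Since $\operatorname{End}(P_j)=\Bbbk$, the map $u$ is invertible. This gives (c). ∎

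## 6. Proof of the theorem

By Lemma 2, the bundles
$$
F_j^*(t),\qquad 0\le t<\ell_j, \tag{10}
$$
ordered first by $t$ and then by $j$, form an exceptional collection. Let $\mathcal D\subset D(\widetilde Y)$ be the admissible subcategory they generate. We prove that $\Phi\colon\mathcal D\to\mathcal C$ is an equivalence, and then that $\mathcal D=\widetilde{\mathcal D}$.

**Step 1: full faithfulness.** By Lemmas 3(a) and 2(b), for $1\le t<\ell_j$ we have
$$
\operatorname{RHom}\big(P_j,\pi_*((\Phi F_l^*)(-t))\big)=\operatorname{RHom}(F_j^*,F_l^*(-t))=0 .
$$
So each $\Phi F_l^*$ satisfies $(**)$, and Lemma 1 applies to it. For any $G\in D(\widetilde Y)$, consider
$$
\operatorname{Hom}(F_l^*,G)\xrightarrow{\ \Phi\ }\operatorname{Hom}(\Phi F_l^*,\Phi G)\xrightarrow{\ \pi_*\ }\operatorname{Hom}(\Theta F_l^*,\Theta G).
$$
The second map is bijective by Lemma 1, and the composite is bijective by Lemma 3(c). Hence the first map is bijective. Since $\Phi$ commutes with twists, shifts and cones, we obtain
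$$
\Phi\colon\operatorname{Hom}(B,G)\xrightarrow{\ \sim\ }\operatorname{Hom}(\Phi B,\Phi G)\qquad\text{for all }B\in\mathcal D,\ G\in D(\widetilde Y). \tag{11}
$$

**Step 2: essential surjectivity.** By (11), $\Phi(\mathcal D)$ is generated by an exceptional collection, so it is admissible in $\mathcal C$. Let $C\in\mathcal C$ be right orthogonal to it. Lemma 1 applied to $\Phi F_j^*$, together with Lemma 3(b), gives
$$
\operatorname{RHom}\big(P_j,\pi_*(C(-t))\big)=\operatorname{RHom}\big(\Phi(F_j^*(t)),C\big)=0\qquad\text{for }0\le t<\ell_j .
$$
The case $t=0$ says that $\pi_*C=0$, because $\pi_*C\in\mathcal A_0$. The cases $t\ge1$ say that $C$ satisfies $(**)$. Applying Lemma 1 to $C$ itself gives
$$
\operatorname{Hom}(C,C)=\operatorname{Hom}(\pi_*C,\pi_*C)=0 .
$$
So $C=0$, and $\Phi(\mathcal D)=\mathcal C$.

**Step 3: $\mathcal D=\widetilde{\mathcal D}$.** By (11) and Step 2, $\mathcal D^\perp=\ker\Phi$, so $\mathcal D={}^\perp(\ker\Phi)$. By (3), it suffices to prove that $\ker\Phi=\ker\rho_*$.

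For $G\in D(\widetilde Y)$, put $G_j=g_*(F_j\otimes G)\in D(\mathbf P)$. The sequence $0\to K\to W\otimes\mathcal O\to Q\to0$ shows that $\rho_*G=0$ if and only if $G_1=G_2=0$.

If $\Phi G=0$, then Lemma 3(a) gives $\mathrm R\Gamma(G_j(t))=0$ for all $j$ and $t$, so every $G_j$ vanishes.

Conversely, suppose that $G_1=G_2=0$. Tensoring (8) with $G$ and pushing forward to $X\times\mathbf P$ gives
$$
\alpha_*\Phi G\cong\mathcal O_X\boxtimes G_0 .
$$
Thus $X\times\operatorname{Supp}G_0\subset\mathcal X$. Since $X$ lies in no hyperplane, $G_0=0$, and so $\Phi G=0$.

We have now proved that $\Phi\colon\widetilde{\mathcal D}\to\mathcal C$ is an equivalence, and that (10) is a full exceptional collection in $\widetilde{\mathcal D}$.

**Step 4: the dual Lefschetz decomposition.** For $n=7$, twisting (10) by $\mathcal O(-13)$ gives (4).

For $n=6$, the collection (10) reads
$$
\widetilde{\mathcal D}=\langle\mathcal B_0,\dots,\mathcal B_0(8),\mathcal O(9),\mathcal O(10),\mathcal O(11)\rangle .
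$$
If the last object of a full exceptional collection is removed, the right orthogonal of the remaining objects is equivalent to $D(\Bbbk)$. It is therefore generated by any exceptional object it contains. By Lemma 2(b), $\operatorname{RHom}(F_j^*,\mathcal O(-t))=0$ for all $j$ and $1\le t\le11$. So we may replace the last object $\mathcal O(11)$ by a new first object $\mathcal O(-1)$, then $\mathcal O(10)$ by $\mathcal O(-2)$, and then $\mathcal O(9)$ by $\mathcal O(-3)$. Twisting the result by $\mathcal O(-8)$ gives (4).

Finally, Lemma 3(a) says that $\Phi^*\pi^*P_j\cong F_j^*$, and the resolutions (9) show that $P_0,P_1,P_2$ generate $\mathcal A_0$. By Lemma 3(b) and (c), $\Theta\colon\mathcal B_0\to\mathcal A_0$ is an equivalence, and its inverse is its left adjoint $\Phi^*\pi^*$. Hence $\Phi^*\pi^*\mathcal A_0=\mathcal B_0$. This completes the proof. ∎
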